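\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.75cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\wtg}{\widetilde{G}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title{A short solution of Coron's problem for the critical Lane-Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Lane-Emden system
\[-\Delta u=v^p,\quad -\Delta v=u^q \quad\textup{in } \Omega_\ep,\qquad u=v=0 \quad\textup{on } \pa\Omega_\ep,\]
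where $\frac1{p+1}+\frac1{q+1}=\frac{N-2}N$ and $\Omega_\ep$ is obtained by removing a ball of radius $\ep$ from a smooth bounded domain in $\R^N$. For $N\ge4$ and $p\in(1,\frac{N-1}{N-2})$, Jin and Kim constructed positive solutions which blow up at the hole, with an explicit profile and rate. We give a short proof of their theorem, in which neither an approximate solution nor an energy is expanded. It consists of dominated convergence, the Pohozaev identities, and one application of Schauder's fixed point theorem. The same proof covers all $N\ge3$ and $p\in(\frac2{N-2},\frac N{N-2})$.
\end{abstract}

\maketitle

\section{Introduction}
Let $N\ge3$. Whether the equation $-\Delta u=u^{\frac{N+2}{N-2}}$ has a positive solution vanishing on the boundary of a bounded domain in $\R^N$ depends on the shape of the domain. Pohozaev's identity excludes star-shaped domains. Coron \cite{Co} discovered that a small hole restores existence, and Bahri and Coron \cite{BC} showed that non-trivial $\mathbb Z_2$-homology is enough.

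The Hamiltonian counterpart of this equation is the Lane-Emden system $-\Delta u=v^p$, $-\Delta v=u^q$ with
\begin{equation}\label{critical}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}N.
\end{equation}
In $\R^N$ it has a positive radial ground state $(U,V)$, found by Lions \cite{Li}, which we normalize by $U(0)=1$. Hulshof and van der Vorst \cite{HV} determined its decay, and Frank, Kim and Pistoia \cite{FKP} proved its non-degeneracy. It generates the bubbles
\[(U_{\mu,\xi},V_{\mu,\xi})(x)=\Big(\mu^{-\frac N{q+1}}U\big(\tfrac{x-\xi}\mu\big),\ \mu^{-\frac N{p+1}}V\big(\tfrac{x-\xi}\mu\big)\Big),\qquad \mu>0,\ \xi\in\R^N.\]
On star-shaped bounded domains, positive solutions are again excluded, by the identities of Mitidieri \cite{Mi} and van der Vorst \cite{Va}.

Fix a smooth bounded domain $\Omega\ni0$ and put $\Omega_\ep=\Omega\setminus\overline{B(0,\ep)}$. Jin and Kim \cite{JK} obtained the analogue of Coron's result for
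\begin{equation}\label{system}
\begin{cases}
-\Delta u=|v|^{p-1}v &\textup{in } \Omega_\ep,\\
-\Delta v=|u|^{q-1}u &\textup{in } \Omega_\ep,\\
u=v=0 &\textup{on } \pa\Omega_\ep.
\end{cases}
\end{equation}
They described their solutions by means of the functions $PV_{\mu,\xi}$ and $\mcp U_{\mu,\xi}$ determined by
\[-\Delta PV_{\mu,\xi}=U_{\mu,\xi}^q,\quad -\Delta\mcp U_{\mu,\xi}=(PV_{\mu,\xi})^p\quad\textup{in }\Omega_\ep,\qquad PV_{\mu,\xi}=\mcp U_{\mu,\xi}=0\quad\textup{on }\pa\Omega_\ep.\]
Our purpose is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{thm main}
Let $N\ge3$, $p\in(\frac2{N-2},\frac N{N-2})$, and let $q$ be given by \eqref{critical}. There is $\ep_0>0$ such that, for every $\ep\in(0,\ep_0)$, system \eqref{system} has a positive solution $(u_\ep,v_\ep)\in(C^2(\overline{\Omega}_\ep))^2$ of the form
\begin{equation}\label{form}
(u_\ep,v_\ep)=(\mcp U_{\mu_\ep,0}+\psi_\ep,\ PV_{\mu_\ep,0}+\phi_\ep),\qquad \mu_\ep=d_0\ep^\alpha,\quad \alpha=\frac{N-2}{(N-2)p+N-4}.
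\end{equation}
The constant $d_0>0$ is given by \eqref{d0}, and
\begin{equation}\label{rem}
\|\Delta\psi_\ep\|_{L^{\frac{p+1}p}(\Omega_\ep)}+\|\Delta\phi_\ep\|_{L^{\frac{q+1}q}(\Omega_\ep)}\to0\quad\textup{as }\ep\to0.
\end{equation}
\end{theorem}

\begin{remark}
Let us compare this statement with \cite{JK}.

\medskip\noindent(1) Theorem 1.1 of \cite{JK} is the case $N\ge4$, $p\in(1,\frac{N-1}{N-2})$. The bubble there has parameters $(\ep^\alpha d,\ep^\alpha d\tau)$ for suitable $d>0$ and $\tau\in\R^N$. Theorem \ref{thm main} gives this with $(d,\tau)=(d_0,0)$.

\medskip\noindent(2) The larger range of exponents requires no extra work. For $p\in[\frac{N-1}{N-2},\frac N{N-2})$, the rate $\ep^\alpha$ was predicted in \cite[Remark 1.2]{JK}. The same remark notes that $p<1$ seems difficult for the method used there. The case $p=1$ is the biharmonic problem studied by Alarc\'on and Pistoia \cite{AP}.

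\medskip\noindent(3) Beyond the statement of their theorem, the estimates of Jin and Kim give a rate of decay for their remainder. Our argument does not need such a rate and does not produce one.
\end{remark}

Bubbling solutions in domains with shrinking holes are usually built by a Lyapunov-Schmidt reduction around a projected bubble. See \cite{LYY, GMP} for the scalar equation and \cite{PS, GGZ} for systems of gradient type. The proof in \cite{JK}, which builds on Kim and Pistoia \cite{KP} and is the only one we know for \eqref{system}, follows this scheme. Since $U$ decays slowly, it needs a pointwise expansion of $\mcp U_{\mu,\xi}$ and of its derivatives in the parameters. This is followed by a $C^1$-expansion of the reduced energy, error estimates, a linear theory uniform in $\ep$, and a regularity bootstrap.

\medskip\noindent\textbf{Structure of the paper and idea of the proof.}
We avoid these steps by reading the equations for the parameters from the Pohozaev identities. These identities are exact and involve only boundary integrals. The leading terms of the integrals can be found as soon as the rescaled solution converges to $(U,V)$, no matter how slowly.

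Section \ref{sec pre} contains the preliminaries. Apart from textbook material, we quote only the existence, decay and non-degeneracy of $(U,V)$, which are also taken as known in \cite{JK}. No result of \cite{JK} or \cite{KP} is used.

In Section \ref{sec res}, we rescale the domain and write the system as a fixed point equation for $f=-\Delta v$, in a space independent of $\ep$. Dominated convergence gives all the compactness and convergence that we need.

In Section \ref{sec bdry}, we compute the limit of the boundary integrals.

In Section \ref{sec red}, we invert one fixed linear operator modulo $N+1$ directions, and find $f$ and the parameters simultaneously by Schauder's theorem.

In Section \ref{sec comp}, we deduce Theorem \ref{thm main}.

Several ingredients are borrowed. The scale $\ep^\alpha$, the choice of parameters and the limiting finite-dimensional problem come from \cite{JK}. Taking $-\Delta v$ as the unknown is the point of view of the dual method; see \cite{BMT}. Blow-up rates were derived from the Pohozaev identity and convergence to Green's functions by Han \cite{Ha} and Rey \cite{Re}, and for the Lane-Emden system in \cite{Gu, CK, KM}; our treatment of the outer boundary follows this idea. Pohozaev identities replace the reduced energy in the work of Peng, Wang and Yan \cite{PWY}. Solving for the correction and the parameters by a single use of Schauder's theorem is familiar from gluing constructions such as \cite{Ka}.

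\medskip\noindent\textbf{Notations.}

\smallskip\noindent - Throughout, $N,p,q$ are as in Theorem \ref{thm main}, and $m:=(N-2)p-2$. By \eqref{critical},
\[0<m<N-2,\qquad mq=N+2p+2,\qquad \alpha=\frac{N-2}{m+N-2}\in(0,1).\]

\noindent - We write $\jb y=1+|y|$, $\ga_N=[(N-2)|\mathbb S^{N-1}|]^{-1}$, $\Gamma(y)=\ga_N|y|^{2-N}$ and $Kg=\Gamma*g$.

\smallskip\noindent - The outer unit normal is $\nu$. Constants $C$ depend only on $N$, $p$ and $\Omega$.

\section{Preliminaries}\label{sec pre}
\subsection{Functional setting}
We work in the reflexive Banach space
\[X=\big\{f:\ \|f\|:=\|\jb\cdot^Nf\|_{L^{2N}(\R^N)}<\infty\big\}.\]
Its dual $X^*=\{g:\jb\cdot^{-N}g\in L^{\frac{2N}{2N-1}}(\R^N)\}$ contains the constants and each function $\Gamma(y-\cdot)$. In particular, $X$ embeds in $L^1(\R^N)$. Moreover,
\begin{equation}\label{pot}
(K|f|)(y)\le C\|f\|\jb y^{2-N}\quad\textup{for } f\in X,\ y\in\R^N.
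\end{equation}
Indeed, the complement of $B(y,\jb y/2)$ contributes at most $C\jb y^{2-N}\|f\|_{L^1}$ to the integral. In that ball $\jb\cdot\ge\jb y/2$, so by H\"older's inequality it contributes at most $C\jb y^{\frac32-N}\|f\|$.

By \emph{elliptic estimates} we mean the interior, boundary and global $W^{2,2N}$-estimates for the Dirichlet Laplacian \cite[Chapter 9]{GT}, combined with the embedding $W^{2,2N}\subset C^{1,1/2}$.

\subsection{Green's functions}
For a smooth bounded domain $D$, let $G_D$ be the Dirichlet Green's function of $-\Delta$, extended by zero, and let $K_Dg=\int G_D(\cdot,y')g(y')\dd y'$. We also set $G_{\R^N}(y,y')=\Gamma(y-y')$ and $K_{\R^N}=K$. Recall that $G_D\ge0$ increases with $D$. For $x,x'\in\Omega_\ep$,
\begin{equation}\label{green}
0\le G_\Omega(x,x')-G_{\Omega_\ep}(x,x')\le\frac{\ga_N}{(|x|-\ep)^{N-2}}\Big(\frac\ep{|x'|}\Big)^{N-2}.
\end{equation}
This is the maximum principle: the difference is harmonic in $x'$, vanishes on $\pa\Omega$, and lies between $0$ and $\Gamma(x-x')$ when $|x'|=\ep$.

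Put $G_0=G_\Omega(\cdot,0)$ and $\wtg_0=K_\Omega(G_0^p)$. Since $(N-2)p<N$, we have $\wtg_0\in W^{2,s}(\Omega)$ for some $s>1$, and $\wtg_0$ is $C^1$ up to the boundary away from $0$.

\begin{lemma}\label{mass}
The function $E=\Gamma^{p+1}-G_0^{p+1}$ is positive and integrable on $\R^N$, and
\[\int_{\pa\Omega}\pa_\nu G_0\,\pa_\nu\wtg_0\,(x\cdot\nu)=\frac N{q+1}\int_{\R^N}E.\]
\end{lemma}
\begin{proof}
The function $\Gamma-G_0$ is positive and harmonic in $\Omega$, and smooth on $\overline\Omega$. So $E>0$, $E=O(|x|^{-(N-2)p})$ near $0$, and $E=\Gamma^{p+1}$ outside $\Omega$. As $(N-2)p<N<(N-2)(p+1)$, it follows that $E\in L^1(\R^N)$ and that $|x|^NE\to0$ both at $0$ and at infinity.

The operator $x\cdot\nabla+N-2$ annihilates $\Gamma$ and preserves harmonicity. Hence $w=x\cdot\nabla G_0+(N-2)G_0$ is harmonic in all of $\Omega$. It equals $(x\cdot\nu)\pa_\nu G_0$ on $\pa\Omega$, so by Green's formula the boundary integral is $-\int_\Omega wG_0^p$. By \eqref{critical},
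\[-wG_0^p\,\mathbf 1_\Omega=\frac{x\cdot\nabla E}{p+1}+(N-2)E=\frac{\dv(xE)}{p+1}+\frac N{q+1}E\quad\textup{in }\R^N\setminus\{0\},\]
where $E$ is of class $C^1$. Integrate over $\{r<|x|<r^{-1}\}$ and let $r\to0$.
\end{proof}

\subsection{Limit system}
Let $Z_0=y\cdot\nabla+\frac N{q+1}$ and $Z_l=\pa_{y_l}$ for $l=1,\dots,N$. Set
\[\Psi_l=Z_lU\quad(0\le l\le N),\qquad \Phi_0=y\cdot\nabla V+\tfrac N{p+1}V,\qquad \Phi_l=\pa_{y_l}V\quad(1\le l\le N).\]
We use the following known facts.

\begin{proposition}\label{known}
\textup{(i) (\cite[Corollary I.2]{Li}, \cite[Theorem 2]{HV})} The system $-\Delta U=V^p$, $-\Delta V=U^q$ in $\R^N$ has a smooth, positive, radial ground state with $U(0)=1$. The functions $|y|^mU(y)$ and $|y|^{N-2}V(y)$ have finite positive limits as $|y|\to\infty$.

\textup{(ii) (\cite[Theorem 1]{FKP})} The solutions $(\Psi,\Phi)\in\dot W^{2,\frac{p+1}p}(\R^N)\times\dot W^{2,\frac{q+1}q}(\R^N)$ of
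\begin{equation}\label{lin}
-\Delta\Psi=pV^{p-1}\Phi,\qquad-\Delta\Phi=qU^{q-1}\Psi
\end{equation}
are the linear combinations of $(\Psi_l,\Phi_l)$, $l=0,\dots,N$.
\end{proposition}

We write $F=U^q$ and $M=\int_{\R^N}F$. By (i), $F\in X$, $U\in L^{q+1}(\R^N)$ and $V\in L^{p+1}(\R^N)$. Liouville's theorem gives $V=KF$ and $U=K(V^p)$. For $W\in\{U,V\}$ and $r=|y|$, Newton's theorem then yields
\[W(y)\ge\Gamma(y)\int_{B(0,r)}(-\Delta W)=\frac{r|\nabla W(y)|}{N-2}.\]
Thus $|\Psi_l|\le CU$ and $|\Phi_l|\le CV$. By Liouville's theorem again,
\begin{equation}\label{kernel}
\Psi_l=K(pV^{p-1}\Phi_l),\qquad\Phi_l=K(qU^{q-1}\Psi_l).
\end{equation}

\section{The rescaled problem}\label{sec res}
\subsection{Choice of parameters}
With $E$ as in Lemma \ref{mass}, define
\begin{equation}\label{d0}
\kappa=\frac{N\ga_N}{q+1}M^{p+1}\int_{\R^N}E>0,\qquad d_0=\Big[\frac{(N-2)V(0)}\kappa\Big]^{\frac1{m+N-2}}.
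\end{equation}
Let $\Lambda=[\frac{d_0}2,2d_0]\times\overline{B(0,1)}$ and $\la_0=(d_0,0)$. For $\la=(d,z)\in\Lambda$ and small $\ep>0$, put
\[\mu=d\ep^\alpha,\qquad\rho=\frac\ep\mu,\qquad D=D_{\ep,\la}=z+\mu^{-1}\Omega_\ep.\]
The hole of $D$ is $\overline{B(z,\rho)}$. Both $\mu$ and $\rho$ tend to $0$ with $\ep$, and the choice of $\alpha$ means that
\begin{equation}\label{balance}
\mu^m=d^{m+N-2}\rho^{N-2}.
\end{equation}
For $\ep=0$, we set $D_{0,\la}=\R^N$.

\subsection{The fixed point operator}
Given $\ep\ge0$, $\la\in\Lambda$ and $f\in X$, define
\begin{equation}\label{uv}
v=K_Df,\qquad u=K_D(|v|^p),\qquad T_\ep(\la,f)=u^q.
\end{equation}
A non-zero fixed point of $T_\ep(\la,\cdot)$ will give a positive solution of the system in $D$. The map $T_0$ does not depend on $\la$, and $T_0(F)=F$. From \eqref{pot} and $U=K(V^p)$ we get
\begin{equation}\label{dom}
|v|\le K|f|\le C\|f\|V,\qquad0\le u\le K(|v|^p)\le C\|f\|^pU.
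\end{equation}
In particular, $T_\ep$ takes values in $X$.

\begin{lemma}\label{conv}
Let $\la_n\to\la$ in $\Lambda$ and $f_n\rightharpoonup f$ weakly in $X$. Assume either that $\ep_n=\ep\ge0$ for all $n$, or that $0<\ep_n\to\ep=0$. Then the corresponding functions \eqref{uv} satisfy $(u_n,v_n)\to(u,v)$ a.e. and in $L^{q+1}(\R^N)\times L^{p+1}(\R^N)$, and $T_{\ep_n}(\la_n,f_n)\to T_\ep(\la,f)$ strongly in $X$.
\end{lemma}
\begin{proof}
If $\ep_n>0$, the Green's function of $D_n=D_{\ep_n,\la_n}$ is
\[G_{D_n}(y,y')=\mu_n^{N-2}G_{\Omega_{\ep_n}}\big(\mu_n(y-z_n),\mu_n(y'-z_n)\big).\]
It tends to $G_D(y,y')$ for a.e. $(y,y')$. This is clear when $\ep_n$ is constant. When $\ep_n\to0$ and $y,y',z$ are distinct, \eqref{green} and the boundedness of the regular part of $G_\Omega$ near $(0,0)$ give $G_{D_n}(y,y')=\Gamma(y-y')+O(\mu_n^{N-2}+\rho_n^{N-2})$.

Since $0\le G_{D_n}(y,\cdot)\le\Gamma(y-\cdot)\in X^*$, it follows that $G_{D_n}(y,\cdot)\to G_D(y,\cdot)$ strongly in $X^*$ for a.e. $y$. Hence $v_n\to v$ a.e. By \eqref{dom}, the integrand defining $u_n(y)$ is dominated by a multiple of $\Gamma(y-\cdot)V^p$, so $u_n\to u$ a.e. The three convergences in norm now follow from \eqref{dom} and dominated convergence.
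\end{proof}

Closed balls of $X$ are weakly sequentially compact. So Lemma \ref{conv} shows that, for fixed $\ep$, the map $T_\ep:\Lambda\times X\to X$ is continuous and sends bounded sets to relatively compact sets. Applied to $T_{\ep_n}$ and to $T_0$ along the same sequence $(\la_n,f_n)$, it also shows that
\begin{equation}\label{r}
r_\ep:=\sup\big\{\|T_\ep(\la,f)-T_0(f)\|^{1/2}:\ \la\in\Lambda,\ \|f-F\|\le1\big\}\to0\quad\textup{as }\ep\to0.
\end{equation}

\section{Estimate for the boundary integrals}\label{sec bdry}
Let $\ep>0$, $\la\in\Lambda$ and $f\in X$. The functions $u,v$ in \eqref{uv} belong to $W^{2,2N}(D)\subset C^1(\overline D)$, so we may define
\[\mcb_\ep(\la,f)=\ga_N\rho^{2-N}\int_{\pa D}\pa_\nu u\,\pa_\nu v\,\big((y-z)\cdot\nu,\ \nu\big)\in\R\times\R^N.\]

\begin{lemma}\label{poh}
If $\mcb_\ep(\la,f)=0$, then $\int_D(f-u^q)Z_lu=0$ for $l=0,\dots,N$.
\end{lemma}
\begin{proof}
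This is the computation of \cite{Mi, Va}. Integrate the divergence of
\[(\zeta\cdot\nabla v)\nabla u+(\zeta\cdot\nabla u)\nabla v-(\nabla u\cdot\nabla v)\zeta\]
over $D$, for $\zeta=e_l$ and for $\zeta=y$. The boundary term is $\int_{\pa D}\pa_\nu u\,\pa_\nu v\,(\zeta\cdot\nu)$, which vanishes by assumption. Since $-\Delta u=|v|^p$ and $-\Delta v=f$, we obtain
\[\int_D\big(|v|^p\pa_lv+f\pa_lu\big)=0,\qquad\int_D\big(|v|^p\,y\cdot\nabla v+f\,y\cdot\nabla u+(N-2)\nabla u\cdot\nabla v\big)=0.\]
By \eqref{critical} and $\int_D\nabla u\cdot\nabla v=\int_D|v|^pv=\int_Dfu$, the second identity reads
\[\int_D\Big(\frac{\dv(y|v|^pv)}{p+1}+fZ_0u\Big)=0.\]
The terms containing $v$ are divergences of fields vanishing on $\pa D$, so $\int_DfZ_lu=0$ for all $l$. For the same reason, $u^q\pa_lu$ and $u^qZ_0u=\frac1{q+1}\dv(yu^{q+1})$ have integral zero.
\end{proof}

\begin{proposition}\label{limit}
For fixed $\ep>0$, the map $\mcb_\ep$ is continuous on $\Lambda\times X$. Along any sequence such that $\ep\to0$, $\la\to\la_*=(d_*,z_*)$ in $\Lambda$ and $f\to F$ in $X$, we have $\mcb_\ep(\la,f)\to\Theta(\la_*)$, where
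\begin{equation}\label{theta}
\Theta(d,z)=\big(\kappa d^{m+N-2}-(N-2)(UV)(z),\ -\nabla(UV)(z)\big).
\end{equation}
\end{proposition}
\begin{proof}
Return to the variable $x=\mu(y-z)$ and set
\[\hat f(x)=\mu^{-N}f(y),\qquad\hat v(x)=\mu^{2-N}v(y),\qquad\hat u(x)=\mu^{-m}u(y).\]
Then $\hat v=K_{\Omega_\ep}\hat f$ and $\hat u=K_{\Omega_\ep}(|\hat v|^p)$. By \eqref{balance},
\begin{equation}\label{Bhat}
\mcb_\ep(\la,f)=\ga_Nd^{m+N-2}\int_{\pa\Omega_\ep}\pa_\nu\hat u\,\pa_\nu\hat v\,(x\cdot\nu,\ \mu\nu).
\end{equation}
For fixed $\ep$, the function $\hat f\in L^{2N}(\Omega_\ep)$ depends continuously on $(\la,f)$. By elliptic estimates, so do $\hat v,\hat u\in C^1(\overline\Omega_\ep)$. This proves the first assertion. For the second, we treat the outer boundary and the hole separately.

\medskip\noindent\emph{Step 1: the outer boundary.}
As $|z|\le1$, we have $\jb y\ge|x|/\mu$. So \eqref{dom} and the definition of the norm give
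\begin{equation}\label{hat}
|\hat v|\le C|x|^{2-N},\qquad0\le\hat u\le C|x|^{-m},\qquad\big\||x|^N\hat f\big\|_{L^{2N}(\R^N)}\le\mu^{1/2}\|f\|\to0.
\end{equation}
Fix $x\in\Omega\setminus\{0\}$. In $\hat v(x)=\int G_{\Omega_\ep}(x,x')\hat f(x')\dd x'$, the region $|x'|>|x|/2$ contributes $o(1)$, by H\"older's inequality and the last bound in \eqref{hat}. The rest equals
\[\int_{\{\mu|y-z|\le|x|/2\}}G_{\Omega_\ep}(x,\mu(y-z))f(y)\dd y.\]
The kernel here is at most $\Gamma(x/2)$. By \eqref{green} and $\rho\to0$, it tends to $G_0(x)$ for each $y\ne z_*$. Since $f\to F$ in $L^1(\R^N)$, we conclude that $\hat v(x)\to MG_0(x)$. Because $|\hat v|^p\le C|x|^{-(N-2)p}$ and $(N-2)p<N$, dominated convergence then gives $\hat u(x)\to M^p\wtg_0(x)$.

By \eqref{hat} and elliptic estimates, $\hat u$ and $\hat v$ are bounded in $C^{1,1/2}$ on a neighborhood of $\pa\Omega$ in $\overline\Omega$. So both limits hold in $C^1$ there. By Lemma \ref{mass} and \eqref{d0}, the contribution of $\pa\Omega$ to \eqref{Bhat} tends to $(\kappa d_*^{m+N-2},0)$.

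\medskip\noindent\emph{Step 2: the hole.}
Write $y=z+r\theta$ with $\theta\in\mathbb S^{N-1}$. Let $(w,g,W)$ stand for either $(v,f,V)$ or $(u,|v|^p,U)$. In both cases $w=K_Dg$, and $g$ is bounded in $L^{2N}(\R^N)$. We claim that
\begin{equation}\label{normal}
\pa_rw=(N-2)\frac{a_w}\rho+Nb_w\cdot\theta+o(1)\quad\textup{uniformly on }\{r=\rho\},
\end{equation}
where $a_w\in\R$ and $b_w\in\R^N$ are independent of $\theta$, with $a_w\to W(z_*)$ and $b_w\to\nabla W(z_*)$.

To see this, fill the hole: let $D'=z+\mu^{-1}\Omega$ and $\bar w=K_{D'}g$. Since $G_D\le G_{D'}\le G_{\R^N}$, we have $|\bar w|\le CW$ by \eqref{dom}, and $\bar w\to W$ a.e. by the proof of Lemma \ref{conv}. By elliptic estimates, $\bar w$ is bounded in $C^{1,1/2}(\overline{B(0,2)})$, and hence tends to $W$ in $C^1(\overline{B(0,2)})$. Take $a_w=\bar w(z)$ and $b_w=\nabla\bar w(z)$, and consider
\[\ell=a_w+r\,b_w\cdot\theta,\qquad\ell^*=\Big(\frac\rho r\Big)^{N-2}a_w+\Big(\frac\rho r\Big)^Nr\,b_w\cdot\theta.\]
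These functions are harmonic for $r>0$ and agree on $\{r=\rho\}$. Also, $\bar w-\ell=O(\rho^{3/2})$ for $r\le2\rho$.

The function $w-\bar w+\ell^*$ is harmonic in $D$. On $\{r=\rho\}$ it equals $\ell-\bar w=O(\rho^{3/2})$. On $\pa D'$ it equals $\ell^*=O((\mu\rho)^{N-2})$. By the maximum principle, it is $o(\rho)$ throughout $D$. Hence $e=w-\ell+\ell^*$ is $o(\rho)$ in the annulus $\{\rho<r<2\rho\}$. It solves $-\Delta e=g$ there and vanishes on $\{r=\rho\}$. Elliptic estimates, rescaled from the annulus $\{1<r<2\}$, give
\[\sup_{r=\rho}|\nabla e|\le C\Big(\rho^{-1}\sup_{\rho<r<2\rho}|e|+\rho^{1/2}\|g\|_{L^{2N}}\Big)=o(1).\]
Computing $\pa_r(\ell-\ell^*)$ at $r=\rho$ proves \eqref{normal}.

Multiplying the two instances of \eqref{normal}, we find on $\{r=\rho\}$ that
\[\rho^2\,\pa_\nu u\,\pa_\nu v=(N-2)^2a_ua_v+N(N-2)\rho\,\nabla(UV)(z_*)\cdot\theta+o(\rho).\]
On this sphere $((y-z)\cdot\nu,\nu)=-(\rho,\theta)$, and the surface element is $\rho^{N-1}\dd\theta$. Since $\int\theta\dd\theta=0$ and $\int\theta_k\theta_l\dd\theta=|\mathbb S^{N-1}|\delta_{kl}/N$, the contribution of the hole to $\mcb_\ep(\la,f)$ tends to
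\[-\big((N-2)(UV)(z_*),\ \nabla(UV)(z_*)\big).\]
Adding the result of Step 1 finishes the proof.
\end{proof}

\section{Reduction process}\label{sec red}
\subsection{Linear theory}
Only the limit map $T_0$ has to be linearized. For $h\in X$, let
\[Ah=qU^{q-1}K(pV^{p-1}Kh).\]
We have $|Kh|\le C\|h\|V$ and $|K(pV^{p-1}Kh)|\le C\|h\|U$. So, for small $\|h\|$, Taylor's formula gives successively the pointwise expansions
\begin{align*}
|K(F+h)|^p&=V^p+pV^{p-1}Kh+O(\|h\|^2)V^p,\\
K(|K(F+h)|^p)&=U+K(pV^{p-1}Kh)+O(\|h\|^2)U,\\
T_0(F+h)&=F+Ah+O(\|h\|^2)F.
\end{align*}
Together with \eqref{r}, this shows that for small $\ep$,
\begin{equation}\label{quad}
\|T_\ep(\la,F+h)-F-Ah\|\le Cr_\ep^2\quad\textup{whenever }\la\in\Lambda\textup{ and }\|h\|\le r_\ep.
\end{equation}

The functions $\Psi_0,\dots,\Psi_N$ are linearly independent. So we can fix $\chi_0,\dots,\chi_N\in C_c^\infty(\R^N)$ with $\int\chi_k\Psi_l=\delta_{kl}$. Let $Y$ be their span.

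\begin{lemma}\label{inverse}
The operator $A:X\to X$ is compact, and there is a bounded linear operator $R:X\to X$ such that $(I-A)Rg-g\in Y$ for all $g\in X$.
\end{lemma}
\begin{proof}
If $h_n\rightharpoonup0$ in $X$, then $Kh_n\to0$ pointwise and $Kh_n/V$ is uniformly bounded. Dominated convergence, used twice, gives $Ah_n\to0$ in $X$. So $A$ is compact.

Suppose that $h=Ah$. Then $\Phi=Kh$ and $\Psi=K(pV^{p-1}\Phi)$ solve \eqref{lin}. They are Newtonian potentials of functions bounded by multiples of $U^q\in L^{\frac{q+1}q}$ and $V^p\in L^{\frac{p+1}p}$, respectively, so Proposition \ref{known} (ii) applies. As $h=qU^{q-1}\Psi$, we get $\dim\ker(I-A)\le N+1$. By the Fredholm alternative, the range of $I-A$ has codimension at most $N+1$.

On the other hand, \eqref{kernel} and Fubini's theorem give $\int\Psi_lAh=\int\Psi_lh$ for every $h\in X$. So the range lies in the closed subspace
\[X_0=\Big\{g\in X:\int_{\R^N}\Psi_lg=0\textup{ for }l=0,\dots,N\Big\}.\]
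Since $X=X_0\oplus Y$ and $\dim Y=N+1$, the range equals $X_0$. Thus $I-A$ maps a closed complement of its kernel isomorphically onto $X_0$. Let $R$ be the projection onto $X_0$ along $Y$, followed by the inverse of this isomorphism.
\end{proof}

\subsection{Nonlinear problem}
By \eqref{d0} and \eqref{theta}, $\Theta(\la_0)=0$. Since $U$ and $V$ are radial, their equations give $-\nabla^2(UV)(0)=N^{-1}(V(0)^{p+1}+1)I$. Hence the Jacobian matrix $J=\Theta'(\la_0)$ is diagonal with positive diagonal entries, and
\begin{equation}\label{newton}
|\la-\la_0-J^{-1}\Theta(\la)|\le C|\la-\la_0|^2\quad\textup{for }\la\in\Lambda.
\end{equation}

\begin{proposition}\label{fixed}
For every small $\ep>0$, there is $(\la_\ep,f_\ep)\in\Lambda\times X$ such that
\[f_\ep-T_\ep(\la_\ep,f_\ep)\in Y\quad\textup{and}\quad\mcb_\ep(\la_\ep,f_\ep)=0.\]
Moreover, $\la_\ep\to\la_0$ and $f_\ep\to F$ in $X$ as $\ep\to0$.
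\end{proposition}
\begin{proof}
Since $r_\ep\to0$ and $\Lambda$ is compact, Proposition \ref{limit} implies that
\[s_\ep:=\sup\big\{|\mcb_\ep(\la,F+h)-\Theta(\la)|^{1/2}:\ \la\in\Lambda,\ \|h\|\le r_\ep\big\}\to0.\]
For small $\ep$, the closed, bounded, convex set $\mathcal C_\ep=\{(\la,h):|\la-\la_0|\le s_\ep,\ \|h\|\le r_\ep\}$ is therefore contained in $\Lambda\times X$. Define a map $(\la,h)\mapsto(\la',h')$ on it by
\[\la'=\la-J^{-1}\mcb_\ep(\la,F+h),\qquad h'=R\big[T_\ep(\la,F+h)-F-Ah\big].\]
By Lemma \ref{conv}, Proposition \ref{limit} and Lemma \ref{inverse}, this map is continuous and has relatively compact image. By \eqref{newton} and \eqref{quad},
\[|\la'-\la_0|\le Cs_\ep^2\quad\textup{and}\quad\|h'\|\le Cr_\ep^2.\]
So it maps $\mathcal C_\ep$ into itself when $\ep$ is small, and Schauder's theorem provides a fixed point $(\la_\ep,h_\ep)$. Put $f_\ep=F+h_\ep$. The equation for $\la_\ep$ says that $\mcb_\ep(\la_\ep,f_\ep)=0$. Applying $I-A$ to the equation for $h_\ep$ gives $f_\ep-T_\ep(\la_\ep,f_\ep)\in Y$.
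\end{proof}

\section{Completion of the proof of Theorem \ref{thm main}}\label{sec comp}
Take $(\la,f)=(\la_\ep,f_\ep)$ from Proposition \ref{fixed}, and let $d,z,\mu,D,u,v$ be the associated objects. By Lemma \ref{conv},
\begin{equation}\label{final}
(u,v)\to(U,V)\quad\textup{in }L^{q+1}(\R^N)\times L^{p+1}(\R^N)\quad\textup{as }\ep\to0.
\end{equation}

We first show that $f=u^q$. Write $f-u^q=\sum_kc_k\chi_k$. The function $u$ is Lipschitz on $\R^N$ and vanishes outside $D$, so Lemma \ref{poh} gives
\[\sum_{k=0}^Nc_k\int_{\R^N}\chi_kZ_lu=0\quad\textup{for }l=0,\dots,N.\]
By \eqref{final}, $Z_lu\to\Psi_l$ in the sense of distributions. So the matrix of this linear system tends to the identity, and all $c_k$ vanish when $\ep$ is small.

Thus $f=u^q$ is non-negative and vanishes outside $D$. It is not identically zero, because $f\to F$. By \eqref{uv}, $v>0$ and then $u>0$ in $D$, and
\[-\Delta u=v^p,\quad-\Delta v=u^q\quad\textup{in }D,\qquad u=v=0\quad\textup{on }\pa D.\]
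As $u,v\in C^1(\overline D)$, the right-hand sides are H\"older continuous on $\overline D$, so $u,v\in C^2(\overline D)$. By \eqref{critical}, the pair
\[(u_\ep,v_\ep)(x)=\Big(\mu^{-\frac N{q+1}}u\big(z+\tfrac x\mu\big),\ \mu^{-\frac N{p+1}}v\big(z+\tfrac x\mu\big)\Big)\]
is a positive solution of \eqref{system} in $(C^2(\overline\Omega_\ep))^2$.

It remains to prove \eqref{rem}. This rescaling preserves the norm of $L^{q+1}\times L^{p+1}$, and translations and dilations act continuously on that space. Since $\mu/\mu_\ep=d/d_0\to1$ and $z\to0$, \eqref{final} yields
\[\|u_\ep-U_{\mu_\ep,0}\|_{L^{q+1}(\Omega_\ep)}+\|v_\ep-V_{\mu_\ep,0}\|_{L^{p+1}(\Omega_\ep)}\to0.\]
Lemma \ref{conv}, applied with the fixed pair $(\la_0,F)$, also gives
\[\|PV_{\mu_\ep,0}-V_{\mu_\ep,0}\|_{L^{p+1}(\Omega_\ep)}\le\|K_{D_{\ep,\la_0}}F-V\|_{L^{p+1}(\R^N)}\to0.\]
The functions $\psi_\ep$ and $\phi_\ep$ defined by \eqref{form} satisfy
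\[-\Delta\psi_\ep=v_\ep^p-(PV_{\mu_\ep,0})^p,\qquad-\Delta\phi_\ep=u_\ep^q-U_{\mu_\ep,0}^q\quad\textup{in }\Omega_\ep.\]
For each $t>0$, the map $w\mapsto|w|^t$ is uniformly continuous from bounded subsets of $L^{t+1}(\R^N)$ to $L^{\frac{t+1}t}(\R^N)$. Taking $t=p$ and $t=q$, we obtain \eqref{rem}. This proves Theorem \ref{thm main}. \qed

\end{document}
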